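\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\Gr}{\mathcal G^{\rm r}_\delta}
\newcommand{\Gs}{\mathcal G^{\rm s}_\delta}
\newcommand{\nur}{\nu^{\rm r}_\delta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{hyp}{Assumptions}
\theoremstyle{remark}
\newtheorem{nb}{Remark}
\newtheorem{exa}{Example}
\numberwithin{equation}{section}

\title[Relaxation for multi-particle Boltzmann equations]{Optimal relaxation to equilibrium for the Boltzmann equation with ternary and higher-order collisions}
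\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every conservative finite-energy solution to the spatially homogeneous binary--ternary Boltzmann equation with cutoff hard potentials converges to a Maxwellian, at any exponential rate below the spectral gap of the linearized operator. The same holds for collisions of any finite order, and the constants depend neither on the initial datum nor, when all the potentials are hard, on the density of the gas. The proof rests on a bound, uniform in the same sense, which shows that solutions lie below a fixed constant up to an exponentially small mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Boltzmann equation with multi-particle collisions}
This paper determines the long-time behaviour, for arbitrary data of finite energy, of a spatially homogeneous gas in which more than two particles may collide at once. The density $f=f(t,v)\geq0$, $v\in\R^d$, $d\geq2$, solves
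\begin{equation}\label{eq:main}
\partial_tf=Q(f):=\sum_{n\in\mathcal N}\kappa_nQ_n(f),\qquad f(0)=\fin,
\end{equation}
where $\mathcal N\subset\{2,\dots,N\}$, $\kappa_n\geq0$, and $Q_n$ accounts for collisions of $n$ particles. The case $\mathcal N=\{2\}$ is the classical Boltzmann equation. The ternary equation ($\mathcal N=\{3\}$) and the binary--ternary equation ($\mathcal N=\{2,3\}$) were derived from particle systems by Ampatzoglou and Pavlovi\'c \cite{AP21,AP25} as models of a non-ideal gas. Equations of arbitrary order were derived in \cite{APW,CPW}.

To define $Q_n$, we write $V=(v_1,\dots,v_n)\in\R^{nd}$ as
$$v_i=z+r\sigma_i,\qquad z=\frac1n\sum_iv_i,\qquad r^2=\sum_i|v_i-z|^2 .$$
Then $\sigma=(\sigma_1,\dots,\sigma_n)$ lies on the unit sphere $\Sb_n$ of $\mathbb H_n=\{U\in\R^{nd}:\sum_iu_i=0\}$. This sphere has dimension $s_n=(n-1)d-1$, and $\mathrm d\sigma$ denotes its uniform probability measure. A collision conserves momentum and energy, so its outcome $V'$ has the form $v_i'=z+r\sigma'_i$ with $\sigma'\in\Sb_n$. We set
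\begin{equation}\label{eq:Qn}
Q_n(f)(v_1)=\int B_n\big[f^{\otimes n}(V')-f^{\otimes n}(V)\big]\dd\sigma'\dd v_2\cdots\mathrm dv_n,\qquad B_n=r^{\gamma_n}b_n(\sigma,\sigma').
\end{equation}

\begin{hyp}\label{hyp}
For each $n\in\mathcal N$, we have $\gamma_n\in[0,2]$, and the measurable kernel $b_n\geq0$ has the following properties.
\begin{itemize}
\item[(H1)] Symmetry: $b_n(\sigma,\sigma')=b_n(\sigma',\sigma)=b_n(\pi\sigma,\pi\sigma')$ for every permutation $\pi$ of the $n$ particles.
\item[(H2)] Cutoff: $b_2$ is integrable and depends only on $\sigma\cdot\sigma'$. For $n\geq3$, there is $\alpha\in(0,1]$ such that $b_n\leq C|\sigma-\sigma'|^{\alpha-s_n}$.
\item[(H3)] Non-degeneracy: there is $\mu>0$ such that $\int b_n(\sigma,\sigma')\dd\sigma'\geq\mu$ for all $\sigma$, and
$$\iint b_n(\sigma,\sigma')\,|u(\sigma')-u(\sigma)|^2\dd\sigma\dd\sigma'\geq\mu\int u^2\dd\sigma$$
for all $u\in L^2(\Sb_n)$ with mean zero.
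\end{itemize}
Moreover, $\kappa_+:=\sum_{n\,:\,\gamma_n>0}\kappa_n$ is positive.
\end{hyp}

We check in Appendix~\ref{app:kernels} that these assumptions cover all the nonzero binary and ternary kernels of \cite{AGPT}, and in particular hard spheres.

By a \emph{solution} we mean a nonnegative $f\in C([0,\infty);L^1_2)$ which satisfies \eqref{eq:main} in $L^1$ and conserves mass, momentum and energy. If $f$ has mass $\varrho$, mean velocity $u$ and temperature $T$, we may write
$$f(t,v)=\varrho\,T^{-d/2}\tilde f\Big(\Omega t,\frac{v-u}{\sqrt T}\Big),\qquad\Omega=\sum_n\kappa_n\varrho^{n-1}T^{\gamma_n/2}.$$
Then $\tilde f$ solves \eqref{eq:main} with the coefficients $\kappa_n\varrho^{n-1}T^{\gamma_n/2}/\Omega$. \emph{We therefore assume throughout that}
\begin{equation}\label{eq:norm}
\int f\dd v=1,\qquad\int fv\dd v=0,\qquad\int f|v|^2\dd v=d,\qquad\sum_n\kappa_n=1.
\end{equation}
The density and the temperature now enter only through $(\kappa_n)$. Every $\fin\geq0$ satisfying \eqref{eq:norm} gives rise to exactly one solution (Theorem~\ref{theo:cauchy}).

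\subsection{Notations}
We set $\br v=(1+|v|^2)^{1/2}$ and $\|f\|_{L^1_k}=\int|f|\br v^k\dd v$, and we write $\|\cdot\|_p$ for the $L^p$ norm. For a collision and a function $\varphi$ on $\R^d$, we let
$$E=\sum_i|v_i|^2,\qquad[\varphi]=\sum_i\big(\varphi(v_i')-\varphi(v_i)\big).$$
Note that $\frac12|v_i-v_j|^2\leq r^2\leq E$. By (H1), the measure $B_n\dd\sigma'\dd V$ is invariant under $V\leftrightarrow V'$ and under permutations, whence
\begin{equation}\label{eq:weak}
\int Q_n(f)\varphi\dd v=\frac1n\int B_nf^{\otimes n}(V)\,[\varphi]\dd\sigma'\dd V.
\end{equation}
The two terms of \eqref{eq:Qn} give the splitting $Q(f)=Q^+(f)-\nu[f]f$. The natural size of the collision frequency $\nu[f]$ is
$$\varpi(v)=\sum_n\kappa_n\br v^{\gamma_n},\qquad1\leq\varpi(v)\leq\br v^2.$$
We fix once and for all an order $m\in\mathcal N$ with $\kappa_m\geq1/N$.

A constant is called \emph{universal} if it depends only on $d$, on the kernels $(\gamma_n,b_n)_{n\in\mathcal N}$ and on a lower bound for $\kappa_+$. If all the $\gamma_n$ are positive, then $\kappa_+=1$ and universal constants do not depend on $(\kappa_n)$ at all. The letters $C,c$ denote positive universal constants. Further dependence is indicated by a subscript or stated in the text.

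\subsection{Relaxation to equilibrium}
The equilibrium compatible with \eqref{eq:norm} is the Maxwellian $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. The linearization $L$ of $Q$ at $M$ is given by
\begin{equation}\label{eq:L}
\int\varphi\,Lh\dd v=\sum_n\kappa_n\int B_n\,h(v_1)M(v_2)\cdots M(v_n)\,[\varphi]\dd\sigma'\dd V .
\end{equation}
Its Dirichlet form and its spectral gap are
\begin{equation}\label{eq:gap}
\mathcal E(\varphi)=-\int\varphi\,L(M\varphi)=\sum_n\frac{\kappa_n}{2n}\int B_nM^{\otimes n}[\varphi]^2\dd\sigma'\dd V,\qquad\lambda=\inf_\varphi\frac{\mathcal E(\varphi)}{\int\varphi^2M}.
\end{equation}
The infimum runs over the nonzero polynomially bounded $\varphi$ which are orthogonal in $L^2(M)$ to $1,v,|v|^2$. We also set $\nu_0=\operatorname{ess\,inf}\nu[M]$.

For binary collisions, Mouhot \cite{Mou} showed that $\lambda$ governs the nonlinear relaxation. The dependence on the initial datum was later removed in \cite{LM}, where measure data are also allowed.

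\begin{theo}[Lu and Mouhot \cite{LM}]
Let $\mathcal N=\{2\}$, $d\geq3$ and $0<\gamma_2\leq\min(2,d-2)$, and let $b_2$ be bounded above and below by positive constants. Then every solution satisfies $\|f(t)-M\|_{L^1_2}\leq Ce^{-\lambda t}$.
\end{theo}

Much less is known when three particles interact. For the homogeneous binary--ternary equation, Ampatzoglou, Gamba, Pavlovi\'c and Taskovi\'c \cite{AGPT} proved generation and propagation of moments, and well-posedness for data in $L^1_{2+\e}$. For the inhomogeneous equation, global solutions were built near vacuum in \cite{AGPT22}. Hu, Xiong and Xu \cite{HXX} recently built them near a Maxwellian, for $d=3$ and $\gamma_3\leq\gamma_2\leq1$, using the coercivity of the binary operator. Multilinear models with constant collision rates were studied by Fourier methods in \cite{BCG}. To our knowledge, neither convergence to equilibrium for large data, even without a rate, nor propagation of boundedness has been proved for hard potentials with collisions of order $n\geq3$.

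\subsection{The role of entropy}
Formally, $\int f\log f$ decreases along \eqref{eq:main} at a rate which is at least
\begin{equation}\label{eq:D}
\mathcal D(f)=\sum_n\frac{2\kappa_n}n\int B_n\Big(\sqrt{f^{\otimes n}(V')}-\sqrt{f^{\otimes n}(V)}\Big)^2\dd\sigma'\dd V.
\end{equation}
We shall see that $\mathcal D$ dominates the corresponding quantity for binary isotropic scattering, even if $\kappa_2=0$. The difficulty is that the entropy of $\fin$ may be infinite, and that a cutoff equation does not remove singularities in finite time. We therefore apply the $H$-theorem to $\min(f,A)$ only. This requires a level $A$, the same for all solutions, above which the mass is integrable in time.

\subsection{Main results}
Our first result provides such a level.

\begin{theo}[Uniform $L^\infty$ bound]\label{theo:bound}
Under Assumptions~\ref{hyp}, there are universal constants $A,C,c>0$ such that every solution satisfies
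\begin{equation}\label{eq:level}
\int_{\R^d}\big(f(t,v)-A\big)_+\dd v\leq Ce^{-ct},\qquad t\geq0.
\end{equation}
If $\fin\in L^\infty$, then $\|f(t)\|_\infty\leq A+C_\infty e^{-ct}$ for all $t\geq0$, where $C_\infty$ depends in addition only on an upper bound for $\|\fin\|_\infty$.
\end{theo}

The second result describes the long-time behaviour.

\begin{theo}[Optimal rate of convergence to equilibrium]\label{theo:rate}
Under Assumptions~\ref{hyp}, one has $c\leq\lambda\leq\nu_0\leq C$. Let $\e\in(0,\frac12]$ and
$$\lambda_\e=\min\big(\lambda,(1-\e)\nu_0\big)\geq(1-\e)\lambda.$$
Then, for every $k\geq0$, every solution satisfies
\begin{equation}\label{eq:rate}
\|f(t)-M\|_{L^1_k}\leq C_{\e,k}\,e^{-\lambda_\e t},\qquad t\geq1.
\end{equation}
If $\fin\in L^\infty$, then also
\begin{equation}\label{eq:rateinf}
\|f(t)-M\|_\infty\leq C_{\e,\infty}\,e^{-\lambda_\e t},\qquad t\geq0,
\end{equation}
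where $C_{\e,\infty}$ depends on $\fin$ only through an upper bound for $\|\fin\|_\infty$. Finally, if $\lambda'>\lambda$, there is no constant $C'$ such that $\|f(t)-M\|_1\leq C'e^{-\lambda't}$ for all solutions and all $t\geq0$.
\end{theo}

\begin{nb}
The rate $\lambda$ itself is reached whenever $\lambda<\nu_0$. In the original variables, \eqref{eq:rate} bounds the $L^1$ distance to the Maxwellian with parameters $(\varrho,u,T)$ by $C\varrho\,e^{-c\Omega t}$. For hard spheres, the same $C$ and $c$ thus serve from the dilute regime, where binary collisions dominate, to the dense one. The purely binary case is included in the proofs for the sake of this uniformity.
\end{nb}

\begin{nb}
All constants can be computed from the quantities in Assumptions~\ref{hyp} and a modulus of integrability of $b_2$. Compactness is used only in Appendix~\ref{app:kernels}, to verify (H3).
\end{nb}

The proof has two main steps.
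\begin{itemize}
\item We relabel the outgoing particles so that $\sigma\cdot\sigma'\geq0$. This turns \eqref{eq:main} into a linear jump equation whose gain operator maps constants to functions of size $\varpi$, for collisions of every order. A fixed proportion of the jumps produces a bounded density, and Theorem~\ref{theo:bound} follows from convexity.
\item A truncated $H$-theorem brings the solution close to $M$ within a universal time. The linearized equation then gives the rate.
\end{itemize}
Several tools come from the binary theory. Splitting the gain term into a bounded part and a remainder absorbed by the loss term is the method of \cite{Ark,AGT}, and the comparison principle with frozen collision partners is that of \cite{GPV}. Borsoni and Lods \cite{BL} combined a parameter-independent $L^\infty$ bound, proved by splitting and duality, with a comparison to the classical entropy production, in the case of fermions. Decompositions of the type \eqref{eq:level} were obtained for $n=2$ by iterating the gain term in \cite{Abr,LM}. The linear analysis uses the factorization method of \cite{GMM,Mou}.

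\subsection{Organization of the paper}
Section~\ref{sec:bound} proves Theorem~\ref{theo:bound} and Section~\ref{sec:rate} proves Theorem~\ref{theo:rate}. Appendix~\ref{app:kernels} treats the physical kernels. Appendix~\ref{app:cauchy}, which does not use the other sections, contains the moment estimates and the Cauchy theory.

\section{\texorpdfstring{Uniform $L^\infty$ bound: proof of Theorem~\ref{theo:bound}}{Uniform bound}}\label{sec:bound}

Let $f$ be a solution and $\nu=\nu[f(t)]$. We shall use the following consequences of Proposition~\ref{prop:moments}. For $t\geq1$ and $v\in\R^d$,
\begin{equation}\label{eq:apriori}
\|f(t)\|_{L^1_k}\leq C_k,\qquad\int_{|w|\leq R_0,\ |v-w|\geq\br v/2}f(t,w)\dd w\geq c,\qquad\nu\geq c\,\varpi,
\end{equation}
with $R_0$ universal. For all $t\geq0$,
\begin{equation}\label{eq:nu}
c\,\varpi-C\leq\nu\leq C\varpi.
\end{equation}
We shall also use that, if $X$ is uniform on a unit sphere of dimension at least one and $e$ is a unit vector, then $X\cdot e$ has a density bounded by $C(1-x^2)^{-1/2}$. Hence
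\begin{equation}\label{eq:marginal}
\mathbb P(X\cdot e\in Z)\leq C|Z|^{1/2}\qquad\text{for every Borel set }Z\subset\R.
\end{equation}

\subsection{A link with a linear jump equation}
Since $\sum_i\sigma_i'=0$, the average of $\pi\sigma'$ over all permutations vanishes. The number $j(\sigma,\sigma')$ of permutations with $\sigma\cdot\pi\sigma'\geq0$ is therefore at least one. Define
$$\tilde b_n(\sigma,\sigma')=\one_{\sigma\cdot\sigma'\geq0}\Big(b_n(\sigma,\sigma')+\frac1{j(\sigma,\sigma')}\sum_{\pi\,:\,\sigma\cdot\pi\sigma'<0}b_n(\sigma,\pi\sigma')\Big).$$
This kernel is invariant under simultaneous permutations and satisfies (H2). Moreover,
$$\sum_\pi\tilde b_n(\sigma,\pi\sigma')=\sum_\pi b_n(\sigma,\pi\sigma').$$
Thus $b_n$ and $\tilde b_n$ give the same integral to every symmetric function of $v_1',\dots,v_n'$. We define a positive linear operator $\G=\G[f(t)]$ by
\begin{equation}\label{eq:G}
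\int\varphi\,\G g\dd v=\sum_n\kappa_n\int r^{\gamma_n}\tilde b_n\,g(v_1)f(v_2)\cdots f(v_n)\,\varphi(v_1')\dd\sigma'\dd V.
\end{equation}
Lemma~\ref{lem:cov}(a) below shows that $\G g$ is a function. When $g=f$, we may replace $\varphi(v_1')$ by $\frac1n\sum_i\varphi(v_i')$, and then $\tilde b_n$ by $b_n$. Hence $\G f=Q^+(f)$, and
\begin{equation}\label{eq:linear}
\partial_tf=\G f-\nu f,\qquad\int\G g\dd v=\int\nu g\dd v.
\end{equation}
The relabelling prevents $v_1'$ from landing close to all the partners at once.

\begin{lem}\label{lem:geom}
Let $\rho(v)=\max_{j\geq2}|v_j-v|$. If $\sigma\cdot\sigma'\geq0$, then $r\leq C\rho(v_1')$.
\end{lem}

\begin{proof}
Let $\eta=\rho(v_1')/r$, so that $\sigma_j=\sigma_1'+e_j$ with $|e_j|\leq\eta$ for $j\geq2$. Then $\sigma_1=-(n-1)\sigma_1'-\sum_je_j$. Using $\sum_{j\geq2}\sigma_j'=-\sigma_1'$, we find
$$0\leq\sigma\cdot\sigma'=-n|\sigma_1'|^2+\sum_{j\geq2}e_j\cdot(\sigma_j'-\sigma_1')\leq-n|\sigma_1'|^2+2n\eta.$$
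Therefore $1\leq\sum_i|\sigma_i|\leq2n(\sqrt{2\eta}+\eta)$, which bounds $\eta$ from below.
\end{proof}

\subsection{General estimates on the outgoing velocities}

\begin{lem}\label{lem:cov}
Let $\varphi\geq0$ and $\delta\in(0,2]$.
\begin{itemize}
\item[(a)] There is a bounded function $\epsilon(\delta)$, tending to $0$ with $\delta$, such that for all $v_2,\dots,v_n$,
$$\int_{\R^d}\int_{|\sigma-\sigma'|\leq\delta}\tilde b_n\,\varphi(v_1')\dd\sigma'\dd v_1\leq\epsilon(\delta)\|\varphi\|_1.$$
\item[(b)] If $n=2$ and $b=b(\sigma\cdot\sigma')\geq0$ is integrable, then for all $v_1$,
$$\int_{\R^d}\int_{|\sigma-\sigma'|\geq\delta}b\,\varphi(v_1')\dd\sigma'\dd v_2\leq(2/\delta)^d\,\|\varphi\|_1\int b\dd\sigma'.$$
\item[(c)] If $n\geq3$, then $\int\varphi(v_i')\dd\sigma'\leq Cr^{-d}\int_{|v-z|\leq r}\varphi(v)\dd v$ for all $V$ and $i$.
\end{itemize}
\end{lem}

\begin{proof}
For $n=2$, these are the changes of variables of \cite{ADVW}. Let $\cos\theta=\sigma\cdot\sigma'$. Then
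$$|v_1'-v_2|=|v_1-v_2|\cos\tfrac\theta2,\qquad|v_1'-v_1|=|v_1-v_2|\sin\tfrac\theta2,\qquad|\sigma-\sigma'|=2\sin\tfrac\theta2.$$
By rotation invariance, the integrals in (a) and (b) equal $\|\varphi\|_1$ times the angular integrals of $\tilde b_2\cos^{-d}\frac\theta2$ and $b\sin^{-d}\frac\theta2$ over the respective regions. Both claims follow, since $\theta\leq\pi/2$ on the support of $\tilde b_2$.

Let $n\geq3$. The vector $\sigma_i'$ is a fixed multiple of an orthogonal projection of $\sigma'$ onto a $d$-dimensional subspace of $\mathbb H_n$. This projection has a density proportional to $(1-|x|^2)^{((n-2)d-2)/2}$ on the unit ball, which is bounded. This proves (c).

For (a), consider first the region $|\sigma-\sigma'|>1/4$, where $\tilde b_n$ is bounded. By Lemma~\ref{lem:geom} and (c), it contributes at most
$$C\int\varphi(v)\int r^{-d}\,\one_{|v-z|\leq r\leq C\rho(v)}\dd v_1\dd v.$$
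In the inner integral we have $r\geq\rho(v)/2$ and $|v_1-v|\leq2r\leq C\rho(v)$, so it is bounded.

Next let $\delta\leq1/4$, let $O$ be Haar distributed on $SO(\mathbb H_n)$, and let $\mathcal U$ be the event $\{\|O-I\|\leq2\delta\}$, in operator norm. The vector $O\sigma$ is uniform. Given $O\sigma=\sigma'$, we have $O=O_0O_1$, where $O_0$ is the plane rotation taking $\sigma$ to $\sigma'$ and $O_1$ is Haar distributed on the stabilizer of $\sigma$. Since $\|O_0-I\|=|\sigma-\sigma'|$ and the stabilizer has codimension $s_n$, we get, for $|\sigma-\sigma'|\leq\delta$,
$$\mathbb P(\mathcal U\mid O\sigma=\sigma')\geq\mathbb P(\|O_1-I\|\leq\delta)\geq c\,\delta^{-s_n}\,\mathbb P(\mathcal U).$$
Extend $O$ to $\R^{nd}$ by the identity on $\mathbb H_n^\perp$. It follows that
$$\delta^{-s_n}\int_{|\sigma-\sigma'|\leq\delta}\varphi(v_1')\dd\sigma'\leq C\,\mathbb E\big[\varphi\big((OV)_1\big)\,\big|\,\mathcal U\big].$$
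On $\mathcal U$, the map $v_1\mapsto(OV)_1$ is affine and its linear part is within $1/2$ of the identity. The integral of the right-hand side in $v_1$ is thus at most $C\|\varphi\|_1$. Finally, with $\delta_j=2^{-j}\delta$, (H2) gives
$$\tilde b_n\one_{|\sigma-\sigma'|\leq\delta}\leq C\sum_{j\geq0}\delta_j^{\alpha-s_n}\one_{|\sigma-\sigma'|\leq\delta_j}.$$
This yields (a) with $\epsilon(\delta)=C\delta^\alpha$.
\end{proof}

\subsection{Key estimates on the gain operator and the collision frequency}
Let $\delta\in(0,1/4]$. We call a collision \emph{regular} if $|\sigma-\sigma'|>\delta$ and
$$f(t,v_2)\leq1/\delta\quad\text{when }n=2,\qquad\qquad r>\delta\quad\text{when }n\geq3.$$
Restricting \eqref{eq:G} to the regular collisions and to the remaining ones gives $\G=\Gr+\Gs$. The frequency $\nur$ of regular collisions is defined by $\int\Gr g=\int\nur g$. We also set
$$\tau_k=\int_{f>1/\delta}f\br v^k\dd v.$$

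\begin{prop}\label{prop:key}
For all $t\geq0$,
$$\G1\leq C\varpi,\qquad|\Gr g|\leq C_\delta\|g\|_{L^1_2}\,\varpi,\qquad\Gs1\leq C\big(\epsilon(\delta)+\delta+\tau_0\big)\varpi+C\tau_2.$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:geom}, $r^{\gamma_n}\leq C\br{v_1'}^{\gamma_n}+C\sum_{j\geq2}\br{v_j}^{\gamma_n}$ on the support of $\tilde b_n$. We insert this in \eqref{eq:G} with $g=1$ and integrate first in $(v_1,\sigma')$, using Lemma~\ref{lem:cov}(a). This gives $\int\varphi\,\G1\leq C\int\varphi\varpi$ for all $\varphi\geq0$, which is the first bound.

The same computation bounds the three contributions to $\Gs1$. The collisions with $|\sigma-\sigma'|\leq\delta$ give at most $C\epsilon(\delta)\varpi$. Those with $n=2$ and $f(v_2)>1/\delta$ give at most $C\tau_0\varpi+C\tau_2$. Those with $n\geq3$ and $r\leq\delta$ satisfy $|v_2-v_1'|\leq2\delta$, so at the point $v$ they give at most
$$C\int_{|v_2-v|\leq2\delta}f(v_2)\dd v_2\leq C(\delta^{d-1}+\tau_0).$$

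For regular collisions with $n\geq3$, both $\tilde b_n$ and $r^{\gamma_n-d}$ are at most $C_\delta$. By Lemma~\ref{lem:cov}(c), they contribute at most $C_\delta\|g\|_1$ to $|\Gr g|$. For $n=2$, we have $f(v_2)r^{\gamma_2}\leq C_\delta|v_1'-v_1|^{\gamma_2}$. Lemma~\ref{lem:cov}(b) then bounds the contribution by $C_\delta\kappa_2\int|g(v_1)||v-v_1|^{\gamma_2}\dd v_1$.
\end{proof}

\begin{prop}\label{prop:nur}
There is a universal $\delta_0>0$ such that $\nur\geq c$ for $t\geq2$ and $\delta\leq\delta_0$.
\end{prop}

\begin{proof}
The function $\nur$ increases as $\delta$ decreases, so one value of $\delta$ suffices. For small $\delta$, we have $\int_{|\sigma-\sigma'|>\delta}\tilde b_m\dd\sigma'\geq\mu/2$. If $m\geq3$, the claim follows from \eqref{eq:apriori}, because $|v_1-v_2|\geq1/2$ implies $r>1/4$.

Let $m=2$. It is enough to find $\delta$ such that
\begin{equation}\label{eq:acpart}
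\int_{f(t)\leq1/\delta}f(t,w)\dd w\geq c.
\end{equation}
Indeed, a small ball carries at most half of this mass, so the integral stays bounded below after $|v-w|^{\gamma_2}$ is inserted. As in \cite{PW}, we use two successive collisions. Define $T_s$ by
$$\int\varphi\,T_sg=\int_{|v_2|\leq R_0,\ |v_1-v_2|\geq1/2}\min(\tilde b_2,1)\,g(v_1)f(s,v_2)\varphi(v_1')\dd\sigma'\dd V.$$
For $g\geq0$ and $s\geq1$, we have $\G[f(s)]g\geq c\,T_sg$ and, by \eqref{eq:apriori}, $\int T_sg\geq c\int g$. The function
$$u=\iint_{t-1<s'<s<t}T_sT_{s'}\big(f(s')\one_{|v|\leq R_0}\big)\dd s'\dd s$$
thus has mass at least $c$, and it is supported in $\{|v|\leq3R_0\}$. Since $\nu\leq C$ on this ball, two applications of Duhamel's formula to \eqref{eq:linear} give $f(t)\geq cu$.

We claim that $\int_Zu\leq C|Z|^{1/(2d)}$ for every Borel set $Z\subset\R^d$. Let $X$ be uniform on a sphere of radius at least $1/4$, fix $w\in\R^d$, and let $X'$ be uniform on the sphere with diameter $[w,X]$. It suffices to prove the same bound for $\mathbb P(X'\in Z)$. We can write $X'=w+((X-w)\cdot e)e$, where, given $X$, the unit vector $e$ has a density proportional to $|(X-w)\cdot e|^{d-2}$. This density is bounded by $C$. With $Z_e=\{x\in\R:w+xe\in Z\}$, \eqref{eq:marginal} gives
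$$\mathbb P(X'\in Z)\leq C\int|Z_e|^{1/2}\dd e,\qquad\text{while}\qquad|Z|=c\int\!\!\int_{Z_e}|x|^{d-1}\dd x\dd e\geq c\int|Z_e|^d\dd e.$$
The claim follows from H\"older's inequality. Applying it to $Z=\{f(t)>1/\delta\}$, which has measure at most $\delta$, proves \eqref{eq:acpart} for small $\delta$.
\end{proof}

\subsection{Derivation of uniform integrability}
Let $\Phi$ be a convex $C^1$ function on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi'$ nonnegative and bounded. Set $\Phi^\sharp(x)=x\Phi'(x)-\Phi(x)\geq0$. Convexity gives $\Phi'(x)f\leq\Phi(f)+\Phi^\sharp(x)$ for every constant $x\geq0$. We apply the positive operator $\Gs$ to this inequality for each rational $x$, and then let $x\to f(v)$. With \eqref{eq:linear} and $\Gs1\leq C\varpi$, we obtain
\begin{equation}\label{eq:convex}
\partial_t\Phi(f)\leq\Gs\Phi(f)-\nu\,\Phi(f)+C\varpi\,\Phi^\sharp(f)+\Phi'(f)\,\Gr f.
\end{equation}
The same inequality holds with $(\Gs,\Gr)$ replaced by $(\G,0)$.

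\begin{prop}\label{prop:UI}
There is a universal $p\in(1,2]$ such that, for all $\Lambda\geq1$ and $t\geq2$,
$$\int_{f>\Lambda}f(t,v)\dd v\leq C\big(e^{-ct}+\Lambda^{1-p}\big).$$
\end{prop}

\begin{proof}
Take $\delta=\delta_0$. We first build a weight which is damped at the rate $\varpi$. By Lemma~\ref{lem:povzner}, there is $\eta_0>0$ such that the event $\max_i|v_i'|^2\leq(1-\eta_0)E$ has $\tilde b_n$-measure at least $\mu/2$. Therefore
$$\int\tilde b_n\big(|v_1'|^2-|v_1|^2\big)\dd\sigma'\leq C\sum_{j\geq2}|v_j|^2-c|v_1|^2.$$
With \eqref{eq:apriori}, this gives, for $g\geq0$,
$$\int|v|^2(\G g-\nu g)\leq\int\big(C-c|v|^2\big)\varpi g\leq\int\big(C-c\,\varpi\br v^2\big)g.$$
On the other hand, $\int(\Gs g-\nu g)=-\int\nur g\leq-c\int g$ by Proposition~\ref{prop:nur}. Hence, for $W=1+\eta|v|^2$ with $\eta>0$ small and universal,
\begin{equation}\label{eq:drift}
\int W(\Gs g-\nu g)\leq-c\int\varpi Wg.
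\end{equation}

Now choose $\Phi'(x)=p\min(x,\Lambda)^{p-1}$. Then $\Phi^\sharp(x)=(p-1)\min(x,\Lambda)^p\leq(p-1)\Phi(x)$, and Young's inequality gives $\Phi'(f)\Gr f\leq(p-1)\Phi(f)+(\Gr f)^p$. Since $\Gr f\leq C\br v^2$ and $p\leq2$,
$$\int W(\Gr f)^p\leq C\int\br v^4Q^+(f)\leq C\|f\|_{L^1_6}\leq C.$$
Combining \eqref{eq:convex} and \eqref{eq:drift}, we find
$$\ddt\int W\Phi(f)\leq\big(-c+C(p-1)\big)\int\varpi W\Phi(f)+C.$$
We fix $p$ so close to $1$ that the bracket is negative. Since $\int W\Phi(f(2))\leq C\Lambda^{p-1}$, we get $\int W\Phi(f(t))\leq C\Lambda^{p-1}e^{-ct}+C$. The result follows because $\Phi(x)\geq\Lambda^{p-1}x$ for $x\geq\Lambda$.
\end{proof}

\subsection{\texorpdfstring{Conclusion to the proof of Theorem~\ref{theo:bound}}{Conclusion}}
We use the following comparison principle, which needs no a priori boundedness.

\begin{lem}\label{lem:comp}
On a time interval, let $u\in C(L^1_2)\cap C^1(L^1)$ satisfy $\partial_tu=\Gs u-\nu u+\mathcal S$. Let $a=a(t)>0$ be a $C^1$ function with $\dot a+(\nu-\Gs1)a\geq\mathcal S$. Then
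$$\ddt\int(u-a)_+\leq-\int\nur\,(u-a)_+.$$
\end{lem}

\begin{proof}
We have $\partial_t(u-a)\leq\Gs(u-a)-\nu(u-a)$, hence $\partial_t(u-a)_+\leq\Gs(u-a)_+-\nu(u-a)_+$. It remains to integrate in $v$.
\end{proof}

For $t\geq2$, Proposition~\ref{prop:UI} gives $\tau_0\leq C(e^{-ct}+\delta^{p-1})$, and \eqref{eq:apriori} gives $\tau_2\leq C\tau_0^{1/2}$. By Proposition~\ref{prop:key}, for each $\eta>0$ there are thus $\delta\leq\delta_0$ and $t_*\geq2$, depending only on $\eta$ and universal constants, such that
\begin{equation}\label{eq:small}
\Gs1\leq\eta\,\nu\qquad\text{for }t\geq t_*.
\end{equation}
Take $\eta=1/2$, and choose $A$ so that $\Gr f\leq A\nu/2$ for $t\geq t_*$. Then Lemma~\ref{lem:comp} applies on $[t_*,\infty)$ to $u=f$, $\mathcal S=\Gr f$ and
$$a(t)=A+a_1e^{-c(t-t_*)},$$
for any $a_1\geq0$, provided that $c\leq\inf\nu/2$. The choice $a_1=0$ and Proposition~\ref{prop:nur} give \eqref{eq:level}. The choice $a_1=\|f(t_*)\|_\infty$ gives $f\leq a$ on $[t_*,\infty)$, if this norm is finite.

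It remains to bound $f$ on $[0,t_*]$ when $\fin\in L^\infty$. We use \eqref{eq:convex} for the pair $(\G,0)$, with $\Phi'(x)=\log\min(1+x,\Lambda)$. Here $\Phi^\sharp(x)\leq x$, so $\ddt\int\Phi(f)\leq C$. Letting $\Lambda\to\infty$, we obtain
$$\int f\log(1+f)\leq C+\log\big(1+\|\fin\|_\infty\big)\qquad\text{on }[0,t_*].$$
Hence $\tau_0$ is small for a new value of $\delta$, which depends on $\|\fin\|_\infty$. By \eqref{eq:nu} and Proposition~\ref{prop:key}, we then have $\nu-\Gs1\geq c\,\varpi-C_1$ and $\Gr f\leq C_\delta\varpi$. Lemma~\ref{lem:comp} with $a(t)=\max(\|\fin\|_\infty,C_\delta/c)\,e^{C_1t}$ yields $f\leq a$ on $[0,t_*]$. This completes the proof of Theorem~\ref{theo:bound}.\qed

\section{\texorpdfstring{Optimal rate of convergence to equilibrium: proof of Theorem~\ref{theo:rate}}{Optimal rate of convergence to equilibrium}}\label{sec:rate}

\subsection{Comparison with binary collisions}
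For a function $U$ of $V$, let $\mathsf PU$ be its average over the direction of $v_1-v_2$, the quantities $v_1+v_2$, $|v_1-v_2|$ and $v_3,\dots,v_n$ being fixed.

\begin{lem}\label{lem:binary}
If $\int(1+E)U^2\dd V<\infty$, then
$$\int B_n|U(V')-U(V)|^2\dd\sigma'\dd V\geq\frac\mu2\int|v_1-v_2|^{\gamma_n}|U-\mathsf PU|^2\dd V.$$
\end{lem}

\begin{proof}
Let $\bar U$ be the average of $U$ in $\sigma$ at fixed $(z,r)$. By (H3), the left-hand side is at least $\mu\int r^{\gamma_n}|U-\bar U|^2$, and $r^{\gamma_n}\geq\frac12|v_1-v_2|^{\gamma_n}$. Now $\mathsf P$ is an orthogonal projection in $L^2(|v_1-v_2|^{\gamma_n}\mathrm dV)$ whose range contains $\bar U$. In this space, $\mathsf PU$ is therefore at least as close to $U$ as $\bar U$ is.
\end{proof}

For binary isotropic scattering with $d\geq2$ and $\gamma\in[0,2]$, the spectral gap estimate of Baranger and Mouhot \cite{BM} reads
$$\int|v_1-v_2|^\gamma M(v_1)M(v_2)\,\big|(1-\mathsf P)\big(\varphi(v_1)+\varphi(v_2)\big)\big|^2\dd v_1\dd v_2\geq c_{d,\gamma}\int\varphi^2M$$
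for $\varphi$ orthogonal to $1,v,|v|^2$ in $L^2(M)$, with an explicit $c_{d,\gamma}>0$. Lemma~\ref{lem:binary} with $n=m$ and $U=(M^{\otimes m})^{1/2}\sum_i\varphi(v_i)$ thus gives
\begin{equation}\label{eq:lambdac}
\lambda\geq c.
\end{equation}

\subsection{Approach to the Maxwellian}
Let $g=\min(f,A)$. By \eqref{eq:level} and \eqref{eq:apriori}, $\|f-g\|_{L^1_2}\leq Ce^{-ct}$ for $t\geq1$.

\begin{prop}[Truncated $H$-theorem]\label{prop:H}
One has $\int_1^\infty\mathcal D(g(t))\dd t\leq C$.
\end{prop}

\begin{proof}
For $\eta\geq0$, let $\ell_\eta=\log\frac{A+\eta}{g+\eta}\geq0$ and $\Psi_\eta(x)=\int_0^x\log_+\frac{A+\eta}{y+\eta}\dd y$. Then $\ell_\eta\uparrow\ell_0$ as $\eta\downarrow0$, and $0\leq\Psi_\eta(f)\leq g\ell_0+g$. Since $g\ell_0\leq2\sqrt{Ag}$, the moment bounds give $\int\br v^2g\ell_0\leq C$.

We have $Q^+(f)\geq Q^+(g)$, $f\ell_\eta=g\ell_\eta$ and $0\leq\nu[f]-\nu[g]\leq C\|f-g\|_{L^1_2}\br v^2$. Hence, for $\eta>0$,
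$$\ddt\int\Psi_\eta(f)=\int Q(f)\ell_\eta\geq\int\big(Q^+(g)-\nu[g]g\big)\ell_\eta-Ce^{-ct}.$$
We integrate over $[1,T]$ and let $\eta\downarrow0$. By monotone convergence, $Q^+(g)\ell_0$ is integrable and $\int_1^T\!\int Q(g)\ell_0\leq C$, uniformly in $T$. Write $G=g^{\otimes n}(V)$ and $G'=g^{\otimes n}(V')$. The usual symmetrization is now justified and gives
$$\int Q(g)\ell_0=\sum_n\frac{\kappa_n}{2n}\int B_n(G'-G)\log\frac{G'}G\dd\sigma'\dd V\geq\mathcal D(g),$$
because $(x-y)\log(x/y)\geq4(\sqrt x-\sqrt y)^2$.
\end{proof}

The next lemma is a stable form of Maxwell's characterization of the Gaussian. Its proof uses the Fourier contraction argument of \cite{GTW}.

\begin{lem}\label{lem:maxwell}
Let $f\geq0$ satisfy \eqref{eq:norm} and $\|f\|_{L^1_{d+2}}\leq C$, and let $g=\min(f,A)$. Suppose that
$$\|f-g\|_1\leq\eta,\qquad\|f\otimes f-H\|_1\leq\eta,$$
where $H$ depends only on $v_1+v_2$ and $|v_1-v_2|$. Then $\|f-M\|_1\leq C\eta^{2/9}$.
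\end{lem}

\begin{proof}
We may assume that $\eta$ is small. Let $X$ have density $f$, and let $e$ be a unit vector. Exchanging the components of $v_1$ and $v_2$ along $e$ preserves $H$ and the Lebesgue measure. Integrating in $v_2$, we deduce:
\begin{itemize}
\item[$(*)$] the law of $X$ is within $2\eta$, in $L^1$, of the product of its marginals on $\R e$ and $e^\perp$.
\end{itemize}
By the bound on the fourth moment, $|\mathbb E(X\cdot e)(X\cdot e')|\leq C\sqrt\eta$ for all orthonormal $e,e'$. The covariance of $X$ has trace $d$, so it equals $I+O(\sqrt\eta)$. Thus $\Delta(s)=\sup_{|\xi|=s}|\hat f(\xi)-\hat M(\xi)|$ satisfies $\Delta(s)\leq C(\sqrt\eta\,s^2+s^3)$.

Every $\xi$ is a sum of orthogonal vectors $\xi_\pm$ of length $|\xi|/\sqrt2$, and $(*)$ gives $|\hat f(\xi)-\hat f(\xi_+)\hat f(\xi_-)|\leq2\eta$. Hence
$$\Delta(s)\leq2\eta+\Delta(s/\sqrt2)\min\big(2,\ 2e^{-s^2/4}+\Delta(s/\sqrt2)\big).$$
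For $s\leq4$, $j$ iterations give $\Delta(s)\leq C(2^j\eta+\sqrt\eta+2^{-j/2})$, and so $\Delta(s)\leq C_1\eta^{1/3}$ with $C_1\geq4$. For $s\geq4$, we have $2e^{-s^2/4}\leq1/4$. When $C_1\eta^{1/3}\leq1/4$, the same bound therefore extends by induction to all $s$.

Write a unit vector as $e=(e_++e_-)/\sqrt2$ with $e_\pm$ orthonormal. Let $p_\pm$ be the density of $X\cdot e_\pm/\sqrt2$, let $\tilde p_-$ be the analogue of $p_-$ for $g$, and let $q$ be the centred Gaussian of variance $1/2$. By $(*)$, the density of $X\cdot e$ is within $2\eta$ of $p_+*p_-$. Moreover, $p_+*p_--q*q$ is within $2\eta$ of
$$w=(p_+-q)*\tilde p_-+q*(p_--q).$$
The Cauchy--Schwarz inequality gives $\|\tilde p_-\|_2^2\leq C\int g^2\br v^d\leq C$. By Plancherel's identity, $\|w\|_2\leq C\eta^{1/3}$. Since $\int|x||w(x)|\dd x\leq C$, we get $\|w\|_1\leq C\|w\|_2^{2/3}\leq C\eta^{2/9}$.

Each coordinate of $X$ is thus within $C\eta^{2/9}$ of a standard Gaussian. Finally, repeated use of $(*)$ shows that $f$ is within $2(d-1)\eta$ of the product of its $d$ marginals.
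\end{proof}

\begin{prop}\label{prop:enter}
For every $T\geq1$, there is $t\in[T,2T]$ such that $\|f(t)-M\|_1\leq CT^{-1/18}$.
\end{prop}

\begin{proof}
We may assume that $T$ is large, so that $\int g\geq1/2$ on $[T,2T]$. Let $u=\sqrt{g\otimes g}$. By Proposition~\ref{prop:H} and Lemma~\ref{lem:binary} with $n=m$, there is $t\in[T,2T]$ at which
$$\int|v_1-v_2|^{\gamma_m}|u-\mathsf Pu|^2\leq C/T.$$
For $s\leq1$, the region $|v_1-v_2|\leq s$ contributes at most $\int_{|v_1-v_2|\leq s}u^2\leq CAs^d$ to $\|u-\mathsf Pu\|_2^2$. The rest contributes at most $Cs^{-2}/T$. Taking $s=T^{-1/4}$, we find
$$\|g\otimes g-(\mathsf Pu)^2\|_1\leq2\|u-\mathsf Pu\|_2\leq CT^{-1/4}.$$
Lemma~\ref{lem:maxwell} applies with $H=(\mathsf Pu)^2$ and $\eta=CT^{-1/4}$.
\end{proof}

\subsection{The linearized equation}
Write $L=K-\nu_M$ with $\nu_M=\nu[M]$, and note that $c\,\varpi\leq\nu_M\leq C\varpi$.

\begin{lem}\label{lem:split}
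Let $\e>0$. For every $k$ large enough, there is an integral operator $\mathcal A$ with a bounded, compactly supported kernel such that
$$\|(K-\mathcal A)h\|_{L^1_k}\leq\tfrac\e2\|\nu_Mh\|_{L^1_k}.$$
The threshold for $k$ and the bounds on the kernel and its support do not depend on $(\kappa_n)$.
\end{lem}

\begin{proof}
By linearity in $(\kappa_n)$, it is enough to treat a single order $n$. The operator $K$ is given by \eqref{eq:L} with the term $-\varphi(v_1)$ removed from $[\varphi]$. We define $\mathcal A$ by restricting that integral to
$$|v_1|\leq R,\qquad\max_{j\geq2}|v_j|\leq1/\delta,\qquad r\geq\delta,\qquad|\sigma-\sigma'|\geq\delta,\qquad|\sigma+\sigma'|\geq\delta.$$
Its kernel has compact support. The terms $\varphi(v_j)$ clearly give bounded kernels. So do the terms $\varphi(v_i')$, by Lemma~\ref{lem:cov}(b) and (c); for $n=i=2$, one first changes $\sigma'$ into $-\sigma'$.

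We have $\|(K-\mathcal A)h\|_{L^1_k}\leq\int|h|\,\Theta$, where
$$\Theta(v_1)=\int B_nM(v_2)\cdots M(v_n)\Big(\sum_i\br{v_i'}^k+\sum_{j\geq2}\br{v_j}^k\Big)\dd\sigma'\dd v_2\cdots\mathrm dv_n$$
and the integral runs over the discarded collisions. Set $\eta_k=\sup_VE^{-k/2}\int b_n\sum_i|v_i'|^k\dd\sigma'$. Since $\sum_i|v_i'|^k\leq E\max_i|v_i'|^{k-2}$, Lemma~\ref{lem:povzner} shows that $\eta_k\to0$ as $k\to\infty$. Using $\br v^k\leq2|v|^k+C_k$ and $r^2\leq E$, we obtain, whichever collisions are discarded,
$$\Theta(v_1)\leq\big(2\eta_k+C_k\br{v_1}^{-1}\big)\br{v_1}^{k+\gamma_n}.$$
For $k$ large and then $R$ large, $\Theta\leq\frac\e2\nu_M\br{v_1}^k$ on $\{|v_1|>R\}$. On $\{|v_1|\leq R\}$, $\Theta$ tends to $0$ uniformly as $\delta\to0$, because $M$ is Gaussian and the functions $b_n(\sigma,\cdot)$ are uniformly integrable by (H2).
\end{proof}

Let $\Pi$ be the orthogonal projection of $\mathcal H=L^2(M^{-1})$ onto the span of $M,vM,|v|^2M$. It extends to a bounded operator on $L^1_k$ for $k\geq2$, and $\Pi L=0$.

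\begin{prop}\label{prop:semigroup}
One has $\lambda\leq\nu_0$. For $\e\in(0,\frac12]$ and $k$ large enough, $L$ generates a strongly continuous semigroup $S(t)$ on $L^1_k$, with domain $\{h:\varpi h\in L^1_k\}$, and
$$\|S(t)h\|_{L^1_k}\leq C_{\e,k}\,e^{-\lambda_\e t}\|h\|_{L^1_k}\qquad\text{if }\Pi h=0.$$
\end{prop}

\begin{proof}
Take sets $Z\subset\{\nu_M\leq\nu_0+\e\}$ of positive measure which shrink to a point. The weight $\br v^k$ is almost constant on $Z$, so Lemma~\ref{lem:split} gives
$$\mathcal E(\one_Z)\leq\big((1+\e)(\nu_0+\e)+O(|Z|)\big)\int_ZM.$$
Also, $\|\Pi(M\one_Z)\|_{\mathcal H}^2=O(|Z|^2)$. Since $\e$ is arbitrary, we conclude that $\lambda\leq\nu_0$.

By Lemma~\ref{lem:split}, $\int_0^\infty\|(K-\mathcal A)e^{-t\nu_M}h\|_{L^1_k}\dd t\leq\frac\e2\|h\|_{L^1_k}$. The constant is less than one, so the Miyadera--Voigt theorem \cite[Section III.3]{EN} shows that $\mathcal B=L-\mathcal A$ generates a semigroup $S_{\mathcal B}$ on the domain of $\nu_M$. On this domain,
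$$\int\operatorname{sgn}(h)\,\mathcal Bh\,\br v^k\leq-\big(1-\tfrac\e2\big)\|\nu_Mh\|_{L^1_k}.$$
Hence $\|S_{\mathcal B}(t)\|\leq e^{-\beta t}$ with $\beta=(1-\frac\e2)\nu_0$. The bounded perturbation $L=\mathcal B+\mathcal A$ generates $S$, and
\begin{equation}\label{eq:factor}
S(t)=S_{\mathcal B}(t)+\int_0^tS(t-s)\,\mathcal A\,S_{\mathcal B}(s)\dd s.
\end{equation}

The operator $L$ maps the functions $M\varphi$, with $\varphi$ polynomially bounded, to functions of the same type. It is symmetric and nonpositive on this subspace of $\mathcal H$. Let $L_F$ be its Friedrichs extension. By \eqref{eq:L}, $\int\varphi\,Lh=\int h\,L(M\varphi)M^{-1}$ for all $h\in\mathcal H$, so $L_Fh=Lh$ on the domain of $L_F$. Since $\mathcal H\subset L^1_{k+2}$, it follows that $S(t)=e^{tL_F}$ on $\mathcal H$. By \eqref{eq:gap}, $(1-\Pi)S(t)$ has norm at most $e^{-\lambda t}$ on $\mathcal H$.

If $\Pi h=0$, then $S(t)h=(1-\Pi)S(t)h$. As $\mathcal A$ is bounded from $L^1$ to $\mathcal H$, \eqref{eq:factor} gives
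$$\|S(t)h\|_{L^1_k}\leq C_{\e,k}\Big(e^{-\beta t}+\int_0^te^{-\lambda(t-s)}e^{-\beta s}\dd s\Big)\|h\|_{L^1_k}.$$
The result follows from $\lambda\geq\lambda_\e$ and $\beta-\lambda_\e\geq\e\nu_0/2$.
\end{proof}

\subsection{\texorpdfstring{Conclusion to the proof of Theorem~\ref{theo:rate}}{Conclusion}}
The bounds on $\lambda$ are given by \eqref{eq:lambdac} and Proposition~\ref{prop:semigroup}. We fix $\e$ and a large $k$, and we allow constants to depend on both.

\smallskip\noindent\emph{Convergence in $L^1_k$.} The difference $h=f-M$ satisfies $\partial_th=Lh+\mathcal R$, with $\Pi h=\Pi\mathcal R=0$. Each term of $\mathcal R$ contains at least two factors $h$. By \eqref{eq:apriori} and interpolation, for $t\geq1$,
$$\|\mathcal R\|_{L^1_k}\leq C\|h\|_{L^1_{k+2}}^2\leq C\|h\|_{L^1_k}^{3/2}\|h\|_{L^1_{k+8}}^{1/2}\leq C\|h\|_{L^1_k}^{3/2}.$$
Duhamel's formula and Proposition~\ref{prop:semigroup} give, for $t\geq t_0\geq1$,
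\begin{equation}\label{eq:duhamel}
\|h(t)-S(t-t_0)h(t_0)\|_{L^1_k}\leq C\int_{t_0}^te^{-\lambda_\e(t-s)}\|h(s)\|_{L^1_k}^{3/2}\dd s.
\end{equation}
Since $\lambda_\e\geq c$, the continuous function $X(t)=\sup_{t_0\leq s\leq t}e^{\lambda_\e(s-t_0)}\|h(s)\|_{L^1_k}$ satisfies $X\leq C\|h(t_0)\|_{L^1_k}+CX^{3/2}$. There is therefore $\eta_*>0$ such that
\begin{equation}\label{eq:local}
\|h(t_0)\|_{L^1_k}\leq\eta_*\quad\Longrightarrow\quad\|h(t)\|_{L^1_k}\leq Ce^{-\lambda_\e(t-t_0)}\|h(t_0)\|_{L^1_k}\quad\text{for }t\geq t_0.
\end{equation}
By Proposition~\ref{prop:enter} and $\|h\|_{L^1_k}\leq C\|h\|_1^{1/2}$, the smallness condition holds at some time $t_0\in[1,C]$. On $[1,t_0]$ we use \eqref{eq:apriori} and $\lambda_\e\leq C$. This proves \eqref{eq:rate}.

\smallskip\noindent\emph{Convergence in $L^\infty$.} Since $\G[M]M=\nu_MM$, we have $\partial_th=\Gs h-\nu h+\mathcal S$ with
$$\mathcal S=\Gr h+\big(\G[f]-\G[M]\big)M-(\nu-\nu_M)M.$$
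Clearly $|\nu-\nu_M|\leq C\|h\|_{L^1_2}\varpi$. The middle term obeys the same bound. To see this, repeat the proof of $\G1\leq C\varpi$ with $|f^{\otimes(n-1)}-M^{\otimes(n-1)}|$ in place of $f^{\otimes(n-1)}$. By Proposition~\ref{prop:key} and \eqref{eq:rate}, it follows that $|\mathcal S|\leq C_\delta\,\nu_Me^{-\lambda_\e t}$.

By \eqref{eq:small}, we can choose $\delta$ and $t_*$ so that $\nu-\Gs1\geq(1-\frac\e2)\nu_M$ for $t\geq t_*$. Since $\lambda_\e\leq(1-\e)\nu_M$, the function $a(t)=a_1e^{-\lambda_\e t}$ satisfies
$$\dot a+(\nu-\Gs1)a\geq\tfrac\e2\nu_Ma\geq|\mathcal S|$$
when $a_1$ is large. By Theorem~\ref{theo:bound}, we can also arrange that $\|h(t)\|_\infty\leq a(t)$ on $[0,t_*]$. Lemma~\ref{lem:comp}, applied to $\pm h$, gives \eqref{eq:rateinf}.

\smallskip\noindent\emph{Optimality.} Suppose that $\|f(t)-M\|_1\leq C'e^{-(\lambda+2\zeta)t}$ for all solutions, with $\zeta>0$. Choose $\e$ so that $\lambda_\e\geq\lambda-\zeta/4$. Let $\varphi\neq0$ be orthogonal to $1,v,|v|^2$ with $|\varphi|\leq1$, and take $\fin=M(1+\eta\varphi)$ with $\eta$ small. By Appendix~\ref{app:cauchy}, the moments of these solutions are bounded on $[0,\infty)$ uniformly in $\eta$. Thus \eqref{eq:duhamel} and \eqref{eq:local} hold with $t_0=0$, and
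$$\eta\,\|S(t)(M\varphi)\|_1\leq C'e^{-(\lambda+2\zeta)t}+C\eta^{3/2}e^{-\lambda_\e t}.$$
For large $t$, the choice $\eta=e^{-\zeta t}$ gives $\|S(t)(M\varphi)\|_1=O(e^{-(\lambda+\zeta/4)t})$. On the other hand, the spectral theorem and Jensen's inequality give
$$\int\varphi\,S(t)(M\varphi)\geq\exp\Big(-t\,\frac{\mathcal E(\varphi)}{\int\varphi^2M}\Big)\int\varphi^2M.$$
Hence the quotient in \eqref{eq:gap} is at least $\lambda+\zeta/4$ for all bounded admissible $\varphi$. But bounded functions give the same infimum. Indeed, one can replace $\varphi$ by $\varphi\one_{|v|\leq R}$ and restore orthogonality with a combination of $1,v,|v|^2$ restricted to the unit ball, which tends to $0$ as $R\to\infty$. This contradiction completes the proof of Theorem~\ref{theo:rate}.\qed

\appendix

\section{Physically relevant collision kernels}\label{app:kernels}

In the models derived from particle systems, a collision is a reflection $V\mapsto V-2(V\cdot e)e$ with $e\in\Sb_n$. Suppose that it occurs at the rate
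\begin{equation}\label{eq:reflection}
r^{\gamma_n}|\sigma\cdot e|^\vartheta\,w(e)\dd e,\qquad\vartheta\geq0,
\end{equation}
where $w\geq0$ is bounded and not almost everywhere zero. The weak form \eqref{eq:weak} is unchanged if $w$ is averaged over $e\mapsto-e$ and over permutations. We may therefore assume that $w$ has these symmetries.

\begin{lem}\label{lem:reflection}
For $n\geq3$, the rate \eqref{eq:reflection} defines a kernel satisfying {\rm(H1)--(H3)}.
\end{lem}

\begin{proof}
The map $e\mapsto\sigma'=\sigma-2(\sigma\cdot e)e$ is two-to-one, its Jacobian is proportional to $|\sigma\cdot e|^{s_n-1}$, and $|\sigma-\sigma'|=2|\sigma\cdot e|$. Hence
$$b_n(\sigma,\sigma')=c\,|\sigma-\sigma'|^{\vartheta+1-s_n}\,w\Big(\frac{\sigma-\sigma'}{|\sigma-\sigma'|}\Big),$$
which satisfies (H1), and (H2) with $\alpha=1$. The function $\sigma\mapsto\int b_n\dd\sigma'=\int|\sigma\cdot e|^\vartheta w\dd e$ is continuous and positive.

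By Schur's test, the integral operator with kernel $b_n$ is a norm limit on $L^2(\Sb_n)$ of operators with bounded kernels, so it is compact. By Weyl's theorem, $0$ is then an isolated eigenvalue of the operator associated with the quadratic form in (H3). It remains to show that the form vanishes only on constants.

If it vanishes at $u$, then $u$ is invariant under the reflection along $e$ for almost every $e\in\{w>0\}$. The orthogonal maps which fix $u$ form a compact Lie group. Its orbits on $\Sb_n$ are compact submanifolds of positive measure, so the group acts transitively. Thus $u$ is constant.
\end{proof}

\begin{exa}[Ternary collisions]
In \cite{AGPT}, a ternary collision is parametrized by a unit vector $(\omega_1,\omega_2)\in\R^{2d}$. Set $\mathbf n=(-\omega_1-\omega_2,\omega_1,\omega_2)\in\mathbb H_3$. The collision law and the cross-section of that paper read
$$V'=V-\frac{V\cdot\mathbf n}{1+\omega_1\cdot\omega_2}\,\mathbf n,\qquad(\sqrt3\,r)^{\gamma_3-\vartheta}\,|V\cdot\mathbf n|^\vartheta\,\phi(\omega_1\cdot\omega_2),$$
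with $\gamma_3\in[0,2]$, $\vartheta\geq0$ and $\phi\geq0$ bounded. Hard spheres correspond to $\gamma_3=\vartheta=1$ and $\phi(y)=c(1+y)^{-1/2}$. Since $|\mathbf n|^2=2(1+\omega_1\cdot\omega_2)$, this law is the reflection along $e=\mathbf n/|\mathbf n|$. The map $(\omega_1,\omega_2)\mapsto e$ is a diffeomorphism onto $\Sb_3$. The rate is therefore of the form \eqref{eq:reflection} unless $\phi=0$ almost everywhere.
\end{exa}

\begin{exa}[Binary collisions]
The binary kernels of \cite{AGPT} are the integrable functions $b_2(\sigma\cdot\sigma')\geq0$. The integral operator with such a kernel is diagonal on spherical harmonics. If $b_2\neq0$, its eigenvalues in positive degree are strictly less than $\int b_2\dd\sigma'$ and tend to $0$. Hence (H3) holds.
\end{exa}

\begin{exa}[Higher orders]
For any $n\geq3$, specular reflection of the positions on a level set of $\sum_{i<j}|x_i-x_j|^2$ corresponds to \eqref{eq:reflection} with $\gamma_n=\vartheta=1$ and $w$ constant.
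\end{exa}

\section{Moment estimates and the Cauchy problem}\label{app:cauchy}

\subsection{Moment estimates}
For $N\leq3$, generation of moments is proved in \cite{MW,AGPT}. We give a proof for all orders which is uniform in $(\kappa_n)$.

\begin{lem}\label{lem:povzner}
As $\eta\to0$, $\int b_n\one\{\max_i|v_i'|^2>(1-\eta)E\}\dd\sigma'$ tends to $0$ uniformly in $V$.
\end{lem}

\begin{proof}
By homogeneity, let $E=1$. If $|v_i'|^2>1-\eta$ and $j\neq i$, then $|v_j'|\leq\sqrt\eta$. For small $\eta$, this forces $r\geq|v_i'-v_j'|/\sqrt2\geq1/2$, and hence $|\sigma_j'+z/r|\leq2\sqrt\eta$. By \eqref{eq:marginal}, this event has measure at most $C\eta^{1/4}$. We conclude by the uniform integrability of $b_n(\sigma,\cdot)$.
\end{proof}

\begin{prop}\label{prop:moments}
Suppose that $\varpi\geq\kappa\br v^\gamma$ with $\kappa,\gamma>0$. Then every solution satisfies
\begin{equation}\label{eq:moments}
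\|f(t)\|_{L^1_k}\leq C_{k,\kappa,\gamma}\big(1+t^{-(k-2)/\gamma}\big),\qquad k>2,\quad t>0.
\end{equation}
In particular, $f\in C^1((0,\infty);L^1_k)$ for all $k$. Moreover, \eqref{eq:apriori} and \eqref{eq:nu} hold.
\end{prop}

\begin{proof}
At least half of the mass lies in $\{|w|^2\leq2d\}$, so
\begin{equation}\label{eq:far}
\int f(w)|v-w|^{\gamma_n}\dd w\geq c\br v^{\gamma_n}\qquad\text{for }|v|^2\geq8d.
\end{equation}
This gives the lower bound in \eqref{eq:nu}. The upper bound follows from $r^2\leq E$.

Let $\varphi_R=(|v|^2-R)_+$ and $y=E-\max_i|v_i|^2$. Then
$$\sum_i\varphi_R(v_i)\geq(E-R)_+-y\one_{E>R},\qquad\sum_i\varphi_R(v_i')\leq(E-R)_+.$$
Suppose that $E\geq2R$ and $\max_i|v_i'|^2\leq(1-\eta)E$, with $\eta\leq1/2$. Then the second bound improves by $2\eta R$, as one sees by distinguishing whether zero, one or several of the $|v_i'|^2$ exceed $R$. By Lemma~\ref{lem:povzner},
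$$\int b_n[\varphi_R]\dd\sigma'\leq Cy\one_{E>R}-cR\one_{E\geq2R}.$$
Since $\varphi_R-|v|^2$ is bounded and energy is conserved, $\varphi_R$ is an admissible test function. With \eqref{eq:weak} and \eqref{eq:far}, we obtain, for $R\geq4d$,
\begin{equation}\label{eq:tail}
\ddt\int f\varphi_R+cR\int_{|v|^2\geq2R}\varpi f\leq C\int_{|v|^2\geq R/N}\varpi f.
\end{equation}

Fix $T$ and set $I_s(R)=\int_s^T\!\int_{|v|^2\geq R}\varpi f$. The right-hand side of \eqref{eq:tail} is bounded, so $I_0(R)=O(R^{-1})$. Suppose that $I_s(R)=O(R^{-q})$ with $q\geq1$. Then
$$\int_s^T\!\!\int f\varphi_R\leq\kappa^{-1}\int_R^\infty x^{-\gamma/2}I_s(x)\dd x=O(R^{1-q-\gamma/2}).$$
For $s'>s$, we integrate \eqref{eq:tail} and average over starting times in $[s,s']$. This gives
$$I_{s'}(R)=O(R^{-q-\gamma/2}),\qquad\sup_{[s',T]}\int f\varphi_R=O(R^{1-q-\gamma/2}).$$
By induction, all moments are locally bounded on $(0,\infty)$.

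Now multiply \eqref{eq:tail} by $R^{k/2-2}$ and integrate over $R\geq4d$. The weight $\psi=1+\int_{4d}^\infty\varphi_RR^{k/2-2}\dd R$ is comparable to $\br v^k$, and we get
$$\ddt\int f\psi+c_k\int\varpi f\br v^k\leq C_k.$$
By H\"older's inequality and \eqref{eq:norm}, $\|f\|_{L^1_{k+\gamma}}\geq c_{k,\gamma}\|f\|_{L^1_k}^{1+\gamma/(k-2)}$. Comparison with the resulting differential equation yields \eqref{eq:moments}.

Taking $\kappa=\kappa_+$, and for $\gamma$ the smallest positive $\gamma_n$, gives the first bound in \eqref{eq:apriori}. For $t\geq1$, the Cauchy--Schwarz inequality then yields
$$\br v^2\leq\int f(w)|v-w|^2\dd w\leq\frac{\br v^2}4+C\br v^2\Big(\int_{|v-w|\geq\br v/2}f\Big)^{1/2}.$$
This gives the second bound in \eqref{eq:apriori} for $R_0$ large, and the third follows from it.
\end{proof}

\subsection{The Cauchy problem}
The next result removes the additional moment required in \cite{AGPT}. The argument is that of Mischler and Wennberg \cite{MW} for binary collisions.

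\begin{theo}\label{theo:cauchy}
For every $\fin\geq0$ satisfying \eqref{eq:norm}, equation \eqref{eq:main} has a unique solution. If $\fin$ has moments of all orders, then $\|f(t)\|_{L^1_k}\leq e^{C_kt}\|\fin\|_{L^1_k}$ for every even $k$.
\end{theo}

\begin{proof}
Let $\gamma=\max\{\gamma_n:\kappa_n>0\}$. For two solutions $f,\tilde f$, set $h=f-\tilde f$, $X=\|h\|_1$ and $Y=\|h\|_{L^1_2}$. By symmetry, $f^{\otimes n}-\tilde f^{\otimes n}$ can be replaced in \eqref{eq:weak} by a sum of $n$ products, each having the factor $h(v_1)$ and $n-1$ factors $f$ or $\tilde f$. If $\psi$ is $1$ or $\br v^2$, then
$$\operatorname{sgn}h(v_1)\,[\psi\operatorname{sgn}h]\leq\sum_i\psi(v_i')-\psi(v_1)+\sum_{j\geq2}\psi(v_j)=2\sum_{j\geq2}\psi(v_j).$$
Therefore, for $t>0$,
\begin{equation}\label{eq:stab}
\dot X\leq CY,\qquad\dot Y\leq CY+C\|f+\tilde f\|_{L^1_{2+\gamma}}X.
\end{equation}

Suppose first that $\fin$ has all moments, and replace $r^{\gamma_n}$ by $\min(r,R)^{\gamma_n}$. The collision operator is then a continuous polynomial map on each $L^1_k$, with bounded collision frequency. Picard iteration gives a nonnegative conservative solution $f^R$. For even $k\geq4$,
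$$\big[\br\cdot^k\big]\leq\Big(\sum_i\br{v_i}^2\Big)^{k/2}-\sum_i\br{v_i}^k,\qquad\text{so}\qquad(1+E)\big[\br\cdot^k\big]\leq C_k\sum_{i\neq j}\br{v_i}^k\br{v_j}^2.$$
Hence $\|f^R(t)\|_{L^1_k}\leq e^{C_kt}\|\fin\|_{L^1_k}$, and $f^R$ is global. For $R'>R$, the difference $f^R-f^{R'}$ satisfies \eqref{eq:stab} up to an error $CR^{-2}\|f^{R'}\|_{L^1_6}$. Thus $f^R$ converges in $C([0,T];L^1_2)$ to a solution, for every $T$.

For general solutions, \eqref{eq:moments} gives $\|f+\tilde f\|_{L^1_{2+\gamma}}\leq C/t$ on $(0,T]$, where $C$ now depends on $T$ and $(\kappa_n)$. Let $\bar Y(t)=\sup_{[0,t]}Y$. Then $X(t)\leq X(0)+Ct\bar Y(t)$, so $\dot Y\leq C\bar Y+CX(0)/t$. Gr\"onwall's lemma gives
\begin{equation}\label{eq:cauchy}
\bar Y(T)\leq C\big(\bar Y(s)+X(0)\log(T/s)\big),\qquad0<s<T.
\end{equation}
If $X(0)=0$, letting $s\to0$ proves uniqueness.

For existence, approximate $\fin$ in $L^1_2$ by compactly supported data $\fin_j$ satisfying \eqref{eq:norm}, with solutions $f_j$. Since $f_j(t)\geq\fin_je^{-Ct\br v^2}$ and $\|f_j(t)\|_{L^1_2}$ is constant,
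$$\|f_j(t)-\fin_j\|_{L^1_2}\leq2\int\fin_j\br v^2\big(1-e^{-Ct\br v^2}\big)\dd v.$$
The right-hand side tends to $0$ as $t\to0$, uniformly in $j$. By \eqref{eq:cauchy}, $(f_j)$ is therefore a Cauchy sequence in $C([0,T];L^1_2)$, and its limit is a solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} F.~Abrahamsson, Strong $L^1$ convergence to equilibrium without entropy conditions for the Boltzmann equation, \emph{Comm. Partial Differential Equations} 24 (1999), 1501--1535.

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani and B.~Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

\bibitem{AGT} R.~Alonso, I.~M.~Gamba and M.~Taskovi\'c, Exponentially-tailed regularity and time asymptotic for the homogeneous Boltzmann equation, arXiv:1711.06596.

\bibitem{AGPT22} I.~Ampatzoglou, I.~M.~Gamba, N.~Pavlovi\'c and M.~Taskovi\'c, Global well-posedness of a binary--ternary Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39 (2022), 327--369.

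\bibitem{AGPT} I.~Ampatzoglou, I.~M.~Gamba, N.~Pavlovi\'c and M.~Taskovi\'c, Moment estimates and well-posedness of the binary-ternary Boltzmann equation, \emph{Pure Appl. Anal.} 8 (2026), 189--245; arXiv:2210.09600.

\bibitem{AP21} I.~Ampatzoglou and N.~Pavlovi\'c, Rigorous derivation of a ternary Boltzmann equation for a classical system of particles, \emph{Comm. Math. Phys.} 387 (2021), 793--863.

\bibitem{AP25} I.~Ampatzoglou and N.~Pavlovi\'c, Rigorous derivation of a binary-ternary Boltzmann equation for a non ideal gas of hard spheres, \emph{Forum Math. Sigma} 13 (2025), e52.

\bibitem{APW} I.~Ampatzoglou, N.~Pavlovi\'c and W.~Warner, Derivation of the higher order Boltzmann equation for hard spheres, arXiv:2409.05669.

\bibitem{Ark} L.~Arkeryd, $L^\infty$ estimates for the space-homogeneous Boltzmann equation, \emph{J. Statist. Phys.} 31 (1983), 347--361.

\bibitem{BM} C.~Baranger and C.~Mouhot, Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials, \emph{Rev. Mat. Iberoamericana} 21 (2005), 819--841.

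\bibitem{BCG} A.~V.~Bobylev, C.~Cercignani and I.~M.~Gamba, On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models, \emph{Comm. Math. Phys.} 291 (2009), 599--644.

\bibitem{BL} T.~Borsoni and B.~Lods, Quantitative relaxation towards equilibrium for solutions to the Boltzmann-Fermi-Dirac equation with cutoff hard potentials, arXiv preprint, 2024.

\bibitem{CPW} E.~C\'ardenas, N.~Pavlovi\'c and W.~Warner, Derivation of a Boltzmann equation with higher-order collisions from a generalized Kac model, arXiv:2211.02758.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GTW} E.~Gabetta, G.~Toscani and B.~Wennberg, Metrics for probability distributions and the trend to equilibrium for solutions of the Boltzmann equation, \emph{J. Statist. Phys.} 81 (1995), 901--934.

\bibitem{GPV} I.~M.~Gamba, V.~Panferov and C.~Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 253--282.

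\bibitem{GMM} M.~P.~Gualdani, S.~Mischler and C.~Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{HXX} X.~Hu, L.~Xiong and Z.~Xu, The binary--ternary Boltzmann equation near equilibrium, arXiv:2609.22980.

\bibitem{LM} X.~Lu and C.~Mouhot, On measure solutions of the Boltzmann equation, Part II: Rate of convergence to equilibrium, \emph{J. Differential Equations} 258 (2015), 3742--3810.

\bibitem{MW} S.~Mischler and B.~Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 467--501.

\bibitem{Mou} C.~Mouhot, Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.} 261 (2006), 629--672.

\bibitem{PW} A.~Pulvirenti and B.~Wennberg, A Maxwellian lower bound for solutions to the Boltzmann equation, \emph{Comm. Math. Phys.} 183 (1997), 145--160.

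\end{thebibliography}

\end{document}
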